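\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Var}{Var}

\title[Bounds on directly indecomposable algebras]{Varieties with a bound on the size of directly indecomposable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which locally finite varieties, and which congruence modular varieties, have a cardinal bound on the size of their directly indecomposable members. This happens precisely when every such member is a finite functionally complete algebra, is polynomially equivalent to a matrix power of a set of prime size, or is affine over a fixed ring whose indecomposable modules have bounded size. For these two classes of varieties this answers a question of Burris and Sankappanavar, up to its special case for modules. As a consequence, one infinite non-affine directly indecomposable member forces arbitrarily large ones, and a congruence modular variety with a bound is congruence permutable. We also describe the finite members of an arbitrary variety with a bound. For finitely generated varieties this description, together with the condition on the ring, is also sufficient for a bound to exist.
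\end{abstract}

\maketitle

\section{Introduction}

A non-trivial algebra is {\em directly indecomposable} if it is not isomorphic to a product of two non-trivial algebras. We call a variety {\em bounded} if some cardinal bounds the size of its directly indecomposable members. Boolean algebras, vector spaces over a fixed field and sets with no operations form bounded varieties. Since subdirectly irreducible algebras are directly indecomposable, a bounded variety is residually small in the sense of Taylor \cite{Ta}. The converse fails: there is only one subdirectly irreducible distributive lattice, but every non-trivial chain is directly indecomposable.

Among the open problems at the end of their book \cite{BS}, Burris and Sankappanavar ask which varieties have a bound on the size of their directly indecomposable members. The closest earlier result is due to McKenzie \cite{McK}. He studied {\em directly representable} varieties, that is, finitely generated varieties with only finitely many finite directly indecomposable members. He proved that they are congruence permutable and that these members are functionally complete or affine, and he reduced their description to that of the finite rings of finite representation type. Structure theorems of a similar kind were obtained under other hypotheses by Burris and McKenzie \cite{BM} for Boolean representations, by McKenzie and Valeriote \cite{MV} for decidability, and by Idziak, McKenzie and Valeriote \cite{IMV} for varieties with polynomially many models.

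McKenzie's argument rests on the prime divisors of the sizes of finite algebras, and an infinite bound gives no control over these. The variety of sets shows that his conclusions also fail for infinite bounds. The work on infinite bounds known to us concerns modules. Call a ring {\em bounded} if its variety of modules is bounded. Simson's conjecture predicts that a bounded finite-dimensional algebra has finite representation type, and Enomoto \cite{En} has recently proved this over algebraically closed fields.

Here we answer the question for all locally finite varieties and for all congruence modular varieties, with no restriction on the signature. Such a variety is bounded if and only if each of its directly indecomposable members is a finite functionally complete algebra, is polynomially equivalent to a matrix power of a set, or is affine, and the affine members form a subvariety with a bounded ring. In particular, all its non-affine directly indecomposable members are then finite. As in McKenzie's theorem, the answer contains a condition on a ring, and we do not classify the rings that satisfy it. For varieties that are not locally finite and satisfy no non-trivial congruence identity, we describe only the finite members.

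The paper is organized in the following way. Section~\ref{s:prelim} introduces the three kinds of algebras in the answer and states the known results that we use. In Section~\ref{s:nonabelian} we isolate three properties of congruences under which the non-abelian directly indecomposable members of a bounded variety are simple (Proposition~\ref{prop:simple}) and finite (Theorem~\ref{th:finite}). This settles the congruence modular case in Theorem~\ref{th:modular}. Section~\ref{s:finite} leads to the Splitting Theorem (Theorem~\ref{th:split}), which describes the finite members of any bounded variety. Its main tool is Lemma~\ref{lem:cofinite}, according to which a large definable set has no proper cofinite definable subset. In Section~\ref{s:lf} we combine these results to settle the locally finite case in Theorem~\ref{th:lf}. Theorem~\ref{th:fg} gives a criterion for finitely generated varieties in terms of their finite members, and it is followed by two corollaries and an example.

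\section{Preliminaries}\label{s:prelim}

Our general references are \cite{BS} for universal algebra, \cite{FM2} for commutator theory and \cite{HM} for tame congruence theory.

\subsection{Direct decompositions}
We write $\Con A$ for the congruence lattice of $A$, with bounds $0$ and $1$, and $\Var(A)$ for the variety generated by $A$. The $n$-ary polynomial operations of $A$ form a subalgebra $\Pol_n(A)$ of $A^{A^n}$. From now on, {\em indecomposable} means directly indecomposable. Congruences $\theta_1,\theta_2$ form a {\em factor pair} if $\theta_1\wedge\theta_2=0$ and $\theta_1\circ\theta_2=1$. The pair is {\em proper} if both are non-zero.

When a bounded variety is given, we fix an infinite cardinal $\kappa$ bounding the size of its indecomposable members, and we call a set {\em large} if it has more than $\kappa$ elements. A large member of the variety decomposes, and one of the factors is again large. So for every $n$ it is a product of $n$ non-trivial algebras.

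Let $\alpha\in\Con A$ and let $X$ be an infinite set. By $A^X(\alpha)$ we denote the subalgebra of $A^X$ formed by the functions that are constant outside a finite set and have all their values in one $\alpha$-class. Sending a function to this class is a homomorphism onto $A/\alpha$.

A product $A_1\times\dots\times A_n$ is {\em independent} if the $n$-ary operation that takes its $i$th component from its $i$th argument, for each $i$, is a polynomial. Its polynomials are then all the tuples of polynomials of the factors, and its congruences are the products of congruences of the factors. An independent product of independent products is independent.

\subsection{Three kinds of algebras}\label{sub:kinds}
A pair $(a,b)\in A^2$ is {\em central} if
$$t(a,\bar c)=t(a,\bar d)\Leftrightarrow t(b,\bar c)=t(b,\bar d)$$
for all terms $t$ and tuples $\bar c,\bar d$. The algebra is {\em abelian} if all pairs are central. A pair in a direct product is central if and only if all its components are.

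An algebra is {\em functionally complete} if it is finite and non-trivial and every operation on it is a polynomial. It is then simple and has no central pair of distinct elements.

An algebra is {\em affine} if it is polynomially equivalent to a module. It is then abelian and generates a congruence permutable variety of affine algebras. Suppose that the affine members of a variety $\V$ form a subvariety. This subvariety has a ring $R(\V)$ such that each of its members is polynomially equivalent to an $R(\V)$-module, and every $R(\V)$-module arises in this way \cite[Chapter 9]{FM2}. Thus the subvariety is bounded if and only if $R(\V)$ is. If $\V$ is locally finite then $R(\V)$ is finite.

An algebra is {\em set-like} if it is polynomially equivalent to a matrix power of a set. Explicitly, up to isomorphism its universe is $Y^k$, and its polynomials are exactly the operations in which each coordinate of the value is either a fixed coordinate of a fixed argument or a constant. Such an algebra is abelian. Its congruences are the relations $\varepsilon^k$, where $\varepsilon$ is an equivalence relation on $Y$. Hence its quotients are set-like, and it is indecomposable precisely when $|Y|$ is a prime number. A non-trivial set-like algebra has no Mal'cev polynomial, so it is not affine.

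We call a finite algebra {\em split} if it is isomorphic to an independent product of algebras each of which is functionally complete, affine or set-like. Quotients of split algebras are split.

\begin{lemma}\label{lem:independent}
Let $B\times C$ be a finite algebra in a congruence permutable variety, with $C$ functionally complete. Then the product is independent.
\end{lemma}

\begin{proof}
Let $F=\Pol_2(B\times C)$, and let $\alpha$ and $\beta$ be the kernels of the natural maps from $F$ onto $\Pol_2(B)$ and $\Pol_2(C)=C^{C\times C}$. The last algebra has a majority polynomial, so it is congruence distributive and its maximal congruences are the projection kernels. If $\alpha\vee\beta\neq1$, then $\alpha$ therefore lies below the kernel of an evaluation map $F\to C$. This is impossible, as $\alpha$ identifies the constants $(b,c)$ and $(b,c')$ for all $c,c'\in C$. So $\alpha\circ\beta=1$, and any $d\in F$ with $x\mathrel{\alpha}d\mathrel{\beta}y$ is the required polynomial.
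\end{proof}

\subsection{Commutators and types}
In a congruence modular variety the commutator is symmetric, distributes over joins, lies below the meet, and is preserved on passing to quotients. The abelian members are exactly the affine ones, and they form a subvariety. We also need the following facts.

\begin{theorem}\label{th:comm}
Let $\V$ be congruence modular, $A\in\V$ and $\alpha,\beta\in\Con A$.
\begin{enumerate}
\item\label{c1} If $\V$ is residually small then $\alpha\wedge[\beta,\beta]\leq[\alpha,\beta]$ \cite{FM1}.
\item\label{c2} $\alpha\circ\beta\subseteq[\alpha,\alpha]\circ\beta\circ\alpha$ \cite[Chapter 6]{FM2}.
\item\label{c3} If $\V$ is congruence permutable, its finite simple non-abelian members are functionally complete (see \cite{Gu} and \cite[IV.11]{BS}).
\end{enumerate}
\end{theorem}

A congruence $\alpha$ is {\em strongly abelian} if $f(a,\bar c)=f(b,\bar d)$ implies $f(a,\bar e)=f(b,\bar e)$ whenever $f$ is a polynomial, $a\mathrel{\alpha}b$, and $c_i\mathrel{\alpha}d_i\mathrel{\alpha}e_i$ for all $i$. An algebra is strongly abelian if its congruence $1$ is.

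\begin{theorem}\label{th:tct}
Let $\W$ be a locally finite variety.
\begin{enumerate}
\item\label{t1} If $\W$ admits type ${\bf 1}$, some finite member has a non-zero strongly abelian congruence. The variety generated by a finite strongly abelian algebra admits no type other than ${\bf 1}$ \cite[Chapters 5 and 7]{HM}.
\item\label{t5} If $\W$ admits type ${\bf 5}$, some finite member $A$ has a congruence $\mu$, a unary polynomial $e=e^2$ and a binary polynomial $x\cdot y$ with the following properties. Some $\mu$-class meets $e(A)$ in a two-element set $N=\{0,1\}$. On $N$ the operation $x\cdot y$ is the meet for the order $0<1$, and $u\cdot0=u$ for $u\in e(A)\setminus\{1\}$. Every polynomial that preserves $N$ restricts on $N$ to a constant or to a meet of variables \cite[Chapters 4 and 5]{HM}.
\item\label{tm} If $\W$ is residually small and omits types ${\bf 1}$ and ${\bf 5}$, then it is congruence modular \cite[Theorem 10.4]{HM}.
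\item\label{tmin} If $\W$ is a minimal variety whose only type is ${\bf 1}$, it is term equivalent to a matrix power of the variety of sets or of the variety of pointed sets \cite{KKV,Sz}.
\item\label{tab} If all members of $\W$ are abelian, then $\W$ is generated by a finite algebra \cite{KW}.
\end{enumerate}
\end{theorem}

\section{Non-abelian indecomposable algebras}\label{s:nonabelian}

\subsection{Tidy varieties}
Suppose that the abelian members of $\V$ form a subvariety. For $A\in\V$ let $\gamma_A$ be the least congruence with an abelian quotient. We call $\V$ {\em tidy} if, in addition, the following hold for every $A\in\V$ and every factor pair $\theta_1,\theta_2$ of $A$:
\begin{enumerate}
\item[(T1)] $(\theta_1\vee\eta)\wedge(\theta_2\vee\eta)\wedge\gamma_A\leq\eta$ for all $\eta\in\Con A$;
\item[(T2)] $(\theta_1\vee\gamma_A)\wedge(\theta_2\vee\gamma_A)=\gamma_A$;
\item[(T3)] if $\alpha\leq\gamma_A$ and $D=A^X(\alpha)$, then the kernel of $D\to A/\alpha$ lies below $\gamma_D$.
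\end{enumerate}
From (T1) and (T2) we obtain
\begin{equation}\label{eq:descend}
(\theta_1\vee\eta)\wedge(\theta_2\vee\eta)=\eta\quad\text{whenever }\eta\leq\gamma_A.
\end{equation}

\begin{proposition}\label{prop:simple}
In a bounded tidy variety every non-abelian indecomposable algebra is simple.
\end{proposition}

\begin{proof}
Let $A$ be a counterexample. As $\gamma_A\neq0$ and $A$ is not simple, there is a congruence $\alpha\leq\gamma_A$ different from $0$ and $1$. Take $D=A^X(\alpha)$ with $X$ large. Then $D$ is large, so it has a proper factor pair $\theta_1,\theta_2$.

Let $\beta\neq 1$ be the kernel of $D\to A/\alpha$, and let $\eta_x$ be the kernel of evaluation at $x\in X$. By (T3), $\eta_x\leq\beta\leq\gamma_D$. By \eqref{eq:descend}, the congruences $\theta_1\vee\eta_x$ and $\theta_2\vee\eta_x$ induce a factor pair of $D/\eta_x\simeq A$. Hence $\theta_i\leq\eta_x$ for some $i$. The index $i$ does not depend on $x$, since otherwise $1=\theta_1\vee\theta_2\leq\beta$. So $\theta_i\leq\bigwedge_x\eta_x=0$, a contradiction.
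\end{proof}

\begin{theorem}\label{th:finite}
In a bounded tidy variety $\V$ every non-abelian indecomposable algebra is finite.
\end{theorem}

\begin{proof}
Suppose otherwise. By Proposition~\ref{prop:simple}, $\V$ has an infinite simple non-abelian member $S$. The union of a chain of simple algebras is simple, and the simple members of $\V$ have bounded size. After enlarging $S$ we may therefore assume that it has no proper simple extension in $\V$. Extensions of $S$ are non-abelian, so by Proposition~\ref{prop:simple} it has no proper indecomposable extension in $\V$.

It follows that every $T\in\V$ containing $S$ retracts onto $S$. Indeed, let $\theta\in\Con T$ be maximal with $\theta|_S=0$. Every larger congruence collapses $S$ to a point. So $T/\theta$ is a subdirectly irreducible extension of $S$, and hence equals $S$.

{\bf Step 1.} For $n\geq 1$ the algebra $\Pol_n(S)$ is neither abelian nor simple, so it has a proper factor pair $\theta_1,\theta_2$. Let $\eta$ be the kernel of evaluation at a point of $S^n$. It is a maximal congruence with a non-abelian quotient, so (T1) rules out $\theta_1\vee\eta=\theta_2\vee\eta=1$. Thus $\theta_i\leq\eta$ for exactly one $i$, which we call the {\em colour} of the point. Both colours occur, because the kernels of the evaluations meet in $0$. Since $\theta_1\circ\theta_2=1$, for any $p,q\in\Pol_n(S)$ some polynomial agrees with $p$ on the points of colour $1$ and with $q$ on the points of colour $2$.

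Fix distinct $a,b\in S$. Taking $n=1$, we get a unary polynomial with range $\{a,b\}$. The pairs that are not separated by any unary polynomial with values in $\{a,b\}$ form a congruence of $S$. It is proper, so it is $0$.

{\bf Step 2.} Let $T$ be an ultrapower of $S$ that properly contains $S$, and let $r\colon T\to S$ be a retraction. If a unary polynomial $g$ of $S$ has its values in $\{a,b\}$, the same is true on $T$. Hence $g(r(t))=r(g(t))=g(t)$ for all $t\in T$. By Step 1 these equalities determine $r(t)$, so the retraction is unique.

Write $T=T_1\times T_2$ with both factors non-trivial. Each projection is injective or constant on $S$, and at least one is injective. If a projection is injective on $S$, then some retraction onto $S$, and hence $r$, factors through it. A non-constant map cannot factor through both projections. So we may assume that $r$ factors through the first projection and that the second projection $h\colon T\to T_2$ takes a single value $z_0$ on $S$. Choose $z\in T_2\setminus\{z_0\}$. For $s\in S$ let $u_s\in T$ have the same first component as $s$ and second component $z$. Then $r(u_s)=s$ and $h(u_s)=z$.

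{\bf Step 3.} Apply Step 1 with $n=2$. There are binary polynomials $f,g$ of $S$ such that $f(x,y)=x$ and $g(x,y)=a$ at the points of colour $1$, while $f(x,y)=a$ and $g(x,y)=b$ at the points of colour $2$. The sentence
$$\forall x,y\ \big((f(x,y)=x\text{ and }g(x,y)=a)\text{ or }(f(x,y)=a\text{ and }g(x,y)=b)\big)$$
holds in $S$ and therefore in $T$. For $s,s'\in S$ we get $g(u_s,s')=r(g(u_s,s'))=g(s,s')$. Hence $f(u_s,s')$ equals $u_s$ if $(s,s')$ has colour $1$, and equals $a$ otherwise. Its image under $h$ is $z$ in the first case and $z_0$ in the second. But this image depends only on $h(u_s)=z$ and $h(s')=z_0$. So only one colour occurs, a contradiction.
\end{proof}

\subsection{Congruence modular varieties}

\begin{lemma}\label{lem:modular_tidy}
A residually small congruence modular variety is tidy.
\end{lemma}

\begin{proof}
Here $\gamma_A=[1,1]$, and $[\theta_1,\theta_2]=0$ for every factor pair.

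(T1) Put $\delta=(\theta_1\vee\eta)\wedge(\theta_2\vee\eta)$. By part \eqref{c1} of Theorem~\ref{th:comm},
$$\delta\wedge\gamma_A\leq[\delta,1]=[\delta,\theta_1]\vee[\delta,\theta_2]\leq[\theta_2\vee\eta,\theta_1]\vee[\theta_1\vee\eta,\theta_2]\leq\eta.$$

(T2) We have $\gamma_A=\gamma_1\vee\gamma_2$, where $\gamma_i=[\theta_i,\theta_i]\leq\theta_i$. Two applications of the modular law give $(\theta_1\vee\gamma_2)\wedge(\theta_2\vee\gamma_1)=\gamma_1\vee\gamma_2$.

(T3) Part \eqref{c1} of Theorem~\ref{th:comm} gives $[\alpha,1]=\alpha$. Let $\eta_x$ be the kernel of evaluation at $x$ on $D$, and put $\nu_x=\bigwedge_{y\neq x}\eta_y$. Evaluation at $x$ maps $\nu_x$ onto $\alpha$, so $[\nu_x,1]\vee\eta_x=\nu_x\vee\eta_x$. As $\nu_x\wedge\eta_x=0$, modularity yields $\nu_x=[\nu_x,1]\leq\gamma_D$. Every element of $D$ is joined to a constant function by finitely many steps in the congruences $\nu_x$. The constant functions form a copy of $A$, so those with $\alpha$-related values are $\gamma_D$-related. This proves (T3).
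\end{proof}

\begin{theorem}\label{th:modular}
A congruence modular variety $\V$ is bounded if and only if each of its indecomposable members is functionally complete or affine and the ring $R(\V)$ is bounded. In this case $\V$ is congruence permutable.
\end{theorem}

\begin{proof}
The conditions are clearly sufficient. Let $\V$ be bounded. Then $R(\V)$ is bounded. By Lemma~\ref{lem:modular_tidy}, Proposition~\ref{prop:simple} and Theorem~\ref{th:finite}, every indecomposable member is affine, or finite and simple. In view of part \eqref{c3} of Theorem~\ref{th:comm}, it remains to prove permutability.

We first show that congruences $\alpha,\beta\leq\gamma_A$ permute. Suppose that $(a,c)$ lies in $\alpha\circ\beta$ but not in $\beta\circ\alpha$. By Zorn's lemma there is a maximal $\theta$ with $(a,c)\notin(\beta\vee\theta)\circ(\alpha\vee\theta)$. Passing to $A/\theta$, we may assume that $\theta=0$. Now $A$ is neither simple nor affine, so it has a proper factor pair $\theta_1,\theta_2$. By maximality there are $w_1,w_2$ with $a\mathrel{(\beta\vee\theta_i)}w_i\mathrel{(\alpha\vee\theta_i)}c$. Choose $w$ with $w\mathrel{\theta_i}w_i$ for $i=1,2$. Then \eqref{eq:descend} gives $a\mathrel{\beta}w\mathrel{\alpha}c$, a contradiction.

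For arbitrary $\alpha,\beta$, the congruences $\alpha'=[\alpha,\alpha]$ and $\beta'=[\beta,\beta]$ lie below $\gamma_A$, so they permute. Apply part \eqref{c2} of Theorem~\ref{th:comm} to $\beta$ and $\alpha'$ and take converses. This gives $\alpha'\circ\beta\subseteq\beta\circ\alpha'\circ\beta'=\beta\circ\alpha'$. Therefore $\alpha\circ\beta\subseteq\alpha'\circ\beta\circ\alpha\subseteq\beta\circ\alpha$.
\end{proof}

\begin{remark}
Kearnes and Kiss \cite{KK} proved that a residually small variety satisfying a non-trivial congruence identity is congruence modular. So Theorem~\ref{th:modular} describes all bounded varieties that satisfy such an identity.
\end{remark}

\section{Finite members of bounded varieties}\label{s:finite}

\subsection{Cofinite definable sets}
A subset of an algebra will be called {\em definable} if it is defined by a primitive positive formula with parameters, that is, by an existentially quantified finite conjunction of polynomial equations. A definable subset of $D_1\times D_2$ is the product of the sets that the formula defines in the factors. The passage to a maximal quotient in the next proof follows Taylor's treatment of pure-irreducible algebras \cite{Ta}.

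\begin{lemma}\label{lem:cofinite}
Let $D$ belong to a bounded variety, and let $P\subseteq K$ be definable subsets of $D$. If $K$ is large and $K\setminus P$ is finite, then $P=K$.
\end{lemma}

\begin{proof}
Take a counterexample in the variety with $|K\setminus P|$ least possible. Fix formulas for $K$ and $P$, the first being a conjunct of the second. Call $\theta\in\Con D$ {\em good} if the map $D\to D/\theta$ takes $K$ and $P$ bijectively onto the sets defined by these formulas in $D/\theta$. Each formula involves finitely many equations, so the union of a chain of good congruences is good. After factoring out a maximal good congruence, we may assume that only $0$ is good.

As $D$ is large, $D=D_1\times D_2$ with both factors non-trivial. Accordingly $K=K_1\times K_2$ and $P=P_1\times P_2$, and we may assume that $K_1$ is large. Since $K\setminus P$ is finite, $P_2=K_2$. So $K\setminus P=(K_1\setminus P_1)\times K_2$, and $P_1\subseteq K_1$ is again a counterexample. By minimality, $|K_2|=1$. But then the kernel of the projection onto $D_1$ is a non-zero good congruence.
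\end{proof}

\begin{example}
Consider the variety of sets with an involution $g$. Let $D$ consist of a large set of fixed points and one orbit of size two. The formula $g(x)=x$ defines a proper cofinite subset of $D$, so the variety is not bounded.
\end{example}

\begin{corollary}\label{cor:five}
A bounded locally finite variety omits type ${\bf 5}$.
\end{corollary}

\begin{proof}
Otherwise take $A$, $\mu$, $e$ and $N$ as in part \eqref{t5} of Theorem~\ref{th:tct}. Let $L\subseteq N^X$ be a large chain that contains the constant functions $0$ and $1$ and has a second largest element $c$. Let $D\leq A^X$ be generated by $L$ and the constant functions. The equations $e(x)=x$ and $x\cdot0=0$ define the set $K=D\cap N^X$.

Each element of $K$ has the form $e(p(f_1,\dots,f_n))$, where $p$ is a polynomial of $A$ and $f_i\in L$. The polynomial $ep$ maps $N^n$ into a single $\mu$-class, and hence into $N$. So on $N$ it is a constant or a meet of variables. It follows that $K=L$. The further equation $x\cdot c=x$ defines $K\setminus\{1\}$, contrary to Lemma~\ref{lem:cofinite}.
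\end{proof}

\subsection{Patterns of terms}\label{sub:patterns}
In this subsection $B$ is a finite member of a bounded variety, expanded by a constant symbol for each of its elements, and $\W=\Var(B)$. Constants do not affect congruences, so $\W$ is bounded. The term operations of $B$ are now its polynomials. We fix a constant symbol $o$, and {\em we assume that $\W$ admits type ${\bf 1}$}.

\begin{lemma}\label{lem:sub}
For some $k\geq1$, $\W$ has a subvariety term equivalent to the $k$th matrix power of the variety of pointed sets.
\end{lemma}

\begin{proof}
Let $A\in\W$ be finite with a strongly abelian congruence $\alpha\neq0$, and let $D=A^X(\alpha)$ with $X$ large. The kernel $\beta$ of $D\to A/\alpha$ is strongly abelian and has finitely many classes. The algebra $D$ is a product of arbitrarily many non-trivial factors. Each factor has a non-trivial two-generated subalgebra, and $\W$ contains only finitely many such algebras up to isomorphism. Hence there is a finite non-trivial $H$ such that, for every $m$, $D$ has a subalgebra of the form $H^m\times D'$.

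Fix $d\in D'$ and colour $\bar h\in H^m$ by the $\beta$-class of $(\bar h,d)$. If $m$ is big enough, the Hales--Jewett theorem \cite{HJ} provides a monochromatic combinatorial line. This yields a map $\ell\colon H\to H^m\times D'$ whose image lies in one $\beta$-class, each component of which is the identity or a constant, and at least one component of which is the identity. For every term $t$ and all tuples $\bar u,\bar v$ in $H$ we have
$$t(\bar u)=t(\bar v)\Leftrightarrow t(\ell\bar u)=t(\ell\bar v).$$
So $H$ is strongly abelian. Apply parts \eqref{t1} and \eqref{tmin} of Theorem~\ref{th:tct} to a minimal subvariety of $\Var(H)$. This subvariety has constant terms, so it is not a matrix power of the variety of sets.
\end{proof}

Thus every pointed set $(Z,*)$ gives an algebra $Z^{[k]}\in\W$ with universe $Z^k$, and pointed maps give homomorphisms. The action of a term $t$ on these algebras is described by its {\em pattern}. This is the $k$-tuple whose $j$th entry is $(x,l)$ if the $j$th coordinate of $t$ copies the $l$th coordinate of the variable $x$, and is $*$ if that coordinate is constantly $*$. Every such $k$-tuple is the pattern of some term. Constants have the pattern $(*,\dots,*)$. For each $l$ we fix a term $s_l(x)$ with $(x,l)$ in every position.

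Let $J\subseteq[k]=\{1,\dots,k\}$. A term $t(x,\bar z)$ {\em ignores} $J$ if no $(x,j)$ with $j\in J$ occurs in its pattern. For $a,a'$ in $A\in\W$ we put
$$a\sim_Ja'\quad\Leftrightarrow\quad t(a,\bar c)=t(a',\bar c)\text{ for all $t$ that ignore $J$ and all $\bar c$ in $A$}.$$
We write $\sim_j$ for $\sim_{\{j\}}$ and $\sim$ for $\sim_{[k]}$. These are equivalence relations, they increase with $J$, and $\sim_\varnothing$ is equality. They are preserved by surjective homomorphisms, and so are computed componentwise in subdirect products. In $Z^{[k]}$, the relation $w\sim_Jw'$ means that $w$ and $w'$ agree outside $J$.

Suppose that $J'$ contains every position where the pattern of $t(x,\bar z)$ has an entry $(x,j)$ with $j\in J$. Substituting $t$ into a term that ignores $J'$ gives a term that ignores $J$. Hence
\begin{equation}\label{eq:flow}
a\sim_Ja'\quad\Rightarrow\quad t(a,\bar c)\sim_{J'}t(a',\bar c).
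\end{equation}
In particular, $\sim$ is a congruence.

Let us call $m(x,y)$ a {\em $j$-replacement} if its pattern has $(y,j)$ in position $j$ and $(x,i)$ in each position $i\neq j$.

\begin{lemma}\label{lem:replace}
For every $j\in[k]$ there is a $j$-replacement $p_j$ such that $p_j(a,b)\sim_ja$ for all $a,b$ in every member of $\W$.
\end{lemma}

\begin{proof}
Let $F$ be the free algebra of $\W$ on $x,y$, which is finite. Put $Z_0=\{*\}\cup(\{x,y\}\times[k])$. Taking patterns is a surjective homomorphism $q\colon F\to Z_0^{[k]}$. It is enough to find $p\in F$ with $p\sim_jx$ and with $(y,j)$ in position $j$ of $q(p)$. Indeed, $q(p)\sim_jq(x)$ then shows that $p$ is a $j$-replacement. Every homomorphism $F\to B$ is surjective, so $p(a,b)\sim_ja$ in $B$. This is a set of identities, and so it holds in $\W$. Suppose that there is no such $p$.

{\bf Step 1.} Choose any $j$-replacement $m$ and put $r(x)=m(x,x)$. After replacing $m$ by $r^{N-1}(m(x,y))$ for a suitable $N$, we have $r(r(x))=r(x)$ in $\W$. Let $g(x_1,\dots,x_k)$ be a term with $(x_l,j)$ in position $l$ for each $l$, and put
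$$h(x,y)=g\big(m(x,s_1(y)),\dots,m(x,s_k(y))\big),\qquad r'(y)=h(y,y).$$
The terms $h(x,y)$, $r(y)$ and $r'(y)$ all have the same pattern as $y$.

{\bf Step 2.} Obtain $Z$ from $Z_0$ by replacing the element $(y,j)$ with a large set, and let $\rho\colon Z\to Z_0$ collapse this set to $(y,j)$. The algebra
$$D=\{(t,w)\in F\times Z^{[k]}\colon q(t)=\rho(w)\}$$
is a large subdirect product. Put $u=(x,q(x))\in D$. Each of the following four numbers is at most $|F|$: the number of $\sim$-classes of $D$, the size of the $\sim_j$-class of $u$, the largest size of a fibre of $r$, and the largest size of a fibre of $r'$. For the first, $\sim$ is the total relation on $Z^{[k]}$. For the second, if $(t,w)\sim_ju$ then, by our supposition, $(y,j)$ does not occur in $q(t)$, so $t$ determines $w$. For the last two, $r$ and $r'$ fix the second component.

{\bf Step 3.} Write $D$ as a product of more than $4\log_2|F|$ non-trivial factors. The four numbers are multiplicative, so they all equal $1$ on some factor $E$. Let $v$ be the component of $u$ in $E$. On $E$ the relation $\sim$ is total, the $\sim_j$-class of $v$ is $\{v\}$, and $r$ and $r'$ are injective. Being idempotent, $r$ is the identity on $E$. For $z\in E$, \eqref{eq:flow} gives $m(v,z)\sim_jm(v,v)=v$, so $m(v,z)=v$. Since $h$ ignores $[k]$ in its first variable,
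$$r'(z)=h(z,z)=h(v,z)=g(v,\dots,v).$$
So $r'$ is both injective and constant on the non-trivial algebra $E$, a contradiction.
\end{proof}

The term $p_j(x,y)$ ignores $\{j\}$, and $p_j(a,o)\sim_ja$. Therefore, throughout $\W$,
\begin{equation}\label{eq:def}
a\sim_ja'\quad\Leftrightarrow\quad p_j(a,o)=p_j(a',o).
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $g(x)$ and $g'(x)$ be terms and let $l\in[k]$. Suppose that $(x,l)$ occupies the same set $J$ of positions in their patterns. If $b\in B$ and $g(b)\sim_Jg'(b)$, then $g(b)=g'(b)$.
\end{lemma}

\begin{proof}
Let $Z$ be a large pointed set. For $w\in Z^k$ put $J(w)=\{j\colon w_j\neq*\}$. Identify $(a,w)$ and $(a',w')$ in $B\times Z^{[k]}$ if $w=w'$ and $a\sim_{J(w)}a'$. A coordinate of $w$ other than $*$ is copied by a term only to positions where the value is not $*$. So \eqref{eq:flow} shows that this identification is a congruence. Let $D$ be the quotient, and write $[a,w]$ for its elements.

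For $z\in Z$ let $w_z$ have $z$ in position $l$ and $*$ elsewhere. Let $K\subseteq D$ be defined by the equation $p_l(x,o)=p_l([b,w_*],o)$. By \eqref{eq:def}, $[a,w]\in K$ if and only if $a\sim_lb$ and $w=w_z$ for some $z$. Hence
$$K=\{[a,w_*]\colon a\sim_lb\}\cup\{[b,w_z]\colon z\neq*\},$$
where the first set is finite and the second is large. For $z\neq*$, both $g(w_z)$ and $g'(w_z)$ have $z$ in the positions of $J$ and $*$ elsewhere. So the hypothesis gives $g([b,w_z])=g'([b,w_z])$. By Lemma~\ref{lem:cofinite}, $g$ and $g'$ agree on all of $K$. At $[b,w_*]$ this says that $g(b)=g'(b)$.
\end{proof}

\begin{proposition}\label{prop:factor}
The algebra $B$ is an independent product of $B/{\sim}$ and a non-trivial set-like algebra.
\end{proposition}

\begin{proof}
For $A\in\W$ let $Y(A)$ be the $\sim_1$-class of $o$. The term $g_l(x)=p_1(o,s_l(x))$ takes its values in $Y(A)$ and has the pattern $((x,l),*,\dots,*)$.

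{\bf Step 1.} The following identities hold in $\W$:
\begin{gather}
p_j(x,x)=x,\qquad p_j(x,y)=p_j(x,s_1(g_j(y))),\qquad g_1(y)=p_1(o,y),\label{eq:id1}\\
g_j(t(x_1,\dots,x_n))=g_l(x_i)\quad\text{if $t$ has $(x_i,l)$ in position $j$}.\label{eq:id2}
\end{gather}
It suffices to check them in $B$. Keep the variable $x$, $y$, $y$ or $x_i$, respectively, and replace the other variables by arbitrary constants. In each case the two sides then have the same pattern. In the first two identities both sides are $\sim_j$-related to the value of $x$, and Lemma~\ref{lem:rigid} applies with $l=j$ and $J=\{j\}$. In the last two both sides are $\sim_1$-related to $o$, and it applies with $J=\{1\}$.

For $u\in Y(A)$ we deduce that $g_1(u)=p_1(o,u)=p_1(u,u)=u$. Also $g_j(u)=g_j(o)$ for $j\neq1$, since $g_j$ then ignores $\{1\}$.

{\bf Step 2.} We show that the map
$$A\to(A/{\sim})\times Y(A)^k,\qquad a\mapsto(a/{\sim},g_1(a),\dots,g_k(a))$$
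is a bijection. Put $d(x,y)=p_k(\dots p_2(p_1(x,y),y)\dots,y)$. This term has the pattern of $y$, so its value depends on $x$ only through $x/{\sim}$. By \eqref{eq:id1}, it depends on $y$ only through $g_1(y),\dots,g_k(y)$, and $d(a,a)=a$. So the map is injective. Given $a\in A$ and $u_1,\dots,u_k\in Y(A)$, the element
$$a'=p_k(\dots p_2(p_1(a,s_1(u_1)),s_1(u_2))\dots,s_1(u_k))$$
satisfies $a'\sim a$, and \eqref{eq:id2} gives $g_j(a')=g_1(u_j)=u_j$. So the map is surjective.

We identify $A$ with $(A/{\sim})\times Y(A)^k$. By \eqref{eq:id2}, a term $t$ acts on the coordinates in $Y(A)$ as its pattern prescribes, except in the positions $j$ that hold $*$. In such a position the coordinate is given by the term $f=g_j(t(\bar x))$. Its pattern is $(*,\dots,*)$, so its value depends only on the $\sim$-classes of the arguments. Consequently $0\times\varepsilon^k$ is a congruence of $A$ for every equivalence relation $\varepsilon$ on $Y(A)$. By the end of Step 1, its restriction to $Y(A)$ is $\varepsilon$.

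{\bf Step 3.} We show that each such term $f$ is constant on $B$. Suppose not, and take $A=B^X\times Z^{[k]}$ with $X$ large and $|Z|=2$. The range $P$ of $f$ on $A$ is a large subset of $Y(A)$. It is a proper subset, since $f$ is constant on $Z^{[k]}$ while $Y(Z^{[k]})$ has two elements. Let $\varepsilon$ collapse $Y(A)\setminus P$ to one point and identify nothing else. In $A/(0\times\varepsilon^k)$ the range of $g_1$ is the image of $Y(A)$, and the range of $f$ is the image of $P$. These large definable sets differ by exactly one element, contrary to Lemma~\ref{lem:cofinite}.

It follows that $B$ is the direct product of $B/{\sim}$ and an algebra $S$ on $Y(B)^k$, and that each coordinate of a polynomial of $S$ is a coordinate of an argument or a constant. All patterns without $*$ occur, and substituting constants into them gives all operations of this form. So $S$ is set-like. It is non-trivial because $g_1$ is not constant in $\W$. Finally, $d(x,y)$ equals $x$ on $B/{\sim}$ and $y$ on $S$, so the product is independent.
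\end{proof}

\subsection{The Splitting Theorem}

\begin{theorem}[Splitting Theorem]\label{th:split}
Every finite member of a bounded variety is split.
\end{theorem}

\begin{proof}
We use induction on the size of the finite member $B$. Naming its elements changes neither its polynomials nor its congruences. Let $\W$ be the variety generated by this expansion. If $\W$ admits type ${\bf 1}$, apply Proposition~\ref{prop:factor}, and then the induction hypothesis to $B/{\sim}$.

Otherwise $\W$ is congruence modular, by Corollary~\ref{cor:five} and part \eqref{tm} of Theorem~\ref{th:tct}. By Theorem~\ref{th:modular}, $\W$ is congruence permutable and $B$ is a product of affine and functionally complete algebras. The product of the affine factors is affine, and Lemma~\ref{lem:independent} completes the proof.
\end{proof}

\section{Locally finite varieties}\label{s:lf}

\subsection{Varieties with split finite members}\label{sub:split}
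In this subsection $\V$ is a locally finite variety all of whose finite members are split. We do not assume that it is bounded.

Each finite $B\in\V$ is an independent product $E\times C_1\times\dots\times C_r$, where the $C_i$ are functionally complete and $E$ collects the affine and set-like factors. All quotients of $E$ are abelian, and
\begin{equation}\label{eq:con}
\Con B=\Con E\times\{0,1\}^r.
\end{equation}
In particular, $B$ is abelian if and only if $r=0$, and quotients of finite abelian members are abelian. By local finiteness, the abelian members of $\V$ form a subvariety. In terms of \eqref{eq:con} we have $\gamma_B=(0,1,\dots,1)$. For any $A\in\V$, the congruence $\gamma_A$ is generated by the instances of the identities of this subvariety. So it is the directed union of the congruences $\gamma_B$ of the finite subalgebras $B$ of $A$.

\begin{lemma}\label{lem:lf_tidy}
The variety $\V$ is tidy.
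\end{lemma}

\begin{proof}
By \eqref{eq:con}, conditions (T1) and (T2) hold in finite algebras for all $\theta_1,\theta_2$ with $\theta_1\wedge\theta_2=0$. In an arbitrary algebra, a pair in the left-hand side of either condition lies in the corresponding congruence of some finite subalgebra $B$, formed from $\theta_1|_B$, $\theta_2|_B$, $\eta|_B$ and $\gamma_B$. So (T1) and (T2) hold throughout $\V$.

For (T3), let $f,f'\in D=A^X(\alpha)$ have the same image in $A/\alpha$. Together they take finitely many values, and these are $\gamma_B$-related in some finite subalgebra $B$ of $A$. By \eqref{eq:con}, $\alpha'=\alpha|_B\wedge\gamma_B$ is the kernel of the first projection in a decomposition $B=B_0\times C$, where $C$ is a product of functionally complete algebras. Choose a finite $X_0\subseteq X$ outside which $f$ and $f'$ are constant. The members of $B^X(\alpha')$ that are constant outside $X_0$ form a finite subalgebra $G\simeq B_0\times C^{|X_0|+1}$ of $D$.

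The kernel $\nu$ of $G\to B_0$ contains $(f,f')$, and it contains no central pair of distinct elements. Now apply \eqref{eq:con} to $G$. All pairs in the congruence $(1,0,\dots,0)$ are central, so the first component of $\nu$ is $0$. Hence $\nu\leq\gamma_G$, and $(f,f')\in\gamma_D$.
\end{proof}

\begin{lemma}\label{lem:abelian}
The affine members of $\V$ form a subvariety, and every abelian indecomposable member of $\V$ is affine or set-like.
\end{lemma}

\begin{proof}
By part \eqref{tab} of Theorem~\ref{th:tct}, the subvariety of abelian members is generated by a finite algebra. This is an independent product $S_1\times\dots\times S_m\times M$, where the $S_i$ are non-trivial and set-like and $M$ is affine.

Fix $i$. There are a term $t(x,y,\bar z)$ and a tuple $\bar c$ such that $t(x,y,\bar c)$ equals $y$ on $S_i$ and $x$ on the other factors. On a set-like factor, each coordinate of $t$ is a constant or a coordinate of one variable. So $t(x,y,\bar z)$ equals $y$ on $S_i$ and $x$ on the other $S_j$, for all $\bar z$. On $M$ we have $t(x,y,\bar z)=x+h(\bar z)$ for some function $h$. Iterate $t$ in its first variable $|M|$ times, and then replace all of $\bar z$ by $x$. The resulting binary term equals $y$ on $S_i$ and $x$ on all the other factors.

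Thus the varieties $\Var(S_1),\dots,\Var(S_m),\Var(M)$ are independent, and by \cite{GLP} every member of their join is a direct product of members of these varieties.

Let $S_i$ have universe $Y^k$. The argument used for $t$ shows that each operation all of whose coordinates are coordinates of arguments is a term operation of $S_i$. Hence every subalgebra of a power $(Y^I)^k$ has the form $U^k$ with $U\subseteq Y^I$, and is set-like. So all members of $\Var(S_i)$ are set-like. Non-trivial set-like algebras are not affine, so the affine members of $\V$ are exactly those of $\Var(M)$. Both assertions follow.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{th:lf}
A locally finite variety $\V$ is bounded if and only if the following hold.
\begin{enumerate}
\item Every indecomposable member of $\V$ is functionally complete, set-like or affine.
\item The affine members of $\V$ form a subvariety, and the ring $R(\V)$ is bounded.
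\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient, because functionally complete algebras and indecomposable set-like algebras are finite. Conversely, let $\V$ be bounded. By Theorem~\ref{th:split}, the results of Subsection~\ref{sub:split} apply. Lemma~\ref{lem:abelian} gives (2), and also (1) for abelian algebras. A non-abelian indecomposable member is finite by Lemma~\ref{lem:lf_tidy} and Theorem~\ref{th:finite}. It is then split, and so functionally complete.
\end{proof}

Theorems~\ref{th:modular} and~\ref{th:lf} have the following common consequence.

\begin{corollary}
If a locally finite or congruence modular variety has an infinite indecomposable member that is not affine, then it has indecomposable members of arbitrarily large cardinality.
\end{corollary}

\subsection{Finitely generated varieties}
For a finitely generated variety, condition (1) of Theorem~\ref{th:lf} can be replaced by a condition on the finite members.

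\begin{theorem}\label{th:fg}
Let $\V=\Var(A_0)$ with $A_0$ finite. Then $\V$ is bounded if and only if all its finite members are split and the ring $R(\V)$ is bounded. In this case every non-abelian indecomposable member of $\V$ is a functionally complete quotient of a subalgebra of $A_0$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems~\ref{th:split} and~\ref{th:lf}. Assume that all finite members are split. In view of Lemma~\ref{lem:abelian}, it is enough to prove the last assertion under this assumption.

By \eqref{eq:con}, if a congruence of a finite member has a functionally complete quotient and lies above a meet of congruences, then it lies above one of them. For $A\in\V$, each finitely generated free algebra of $\Var(A)$ is a finite subdirect product of finite subalgebras of $A$. Hence every functionally complete member of $\Var(A)$ is a quotient of a finite subalgebra of $A$. In particular, every functionally complete member of $\V$ is a quotient of a subalgebra of $A_0$.

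Now let $A\in\V$ be non-abelian and indecomposable. Then $\Var(A)$ has functionally complete members, and we choose one, $C$, of the largest size. Let $B$ be any finite subalgebra of $A$ with a congruence $\eta$ such that $B/\eta\simeq C$. We claim that $\eta=0$.

Choose distinct $a,b\in B$ that differ only in the factor $B/\eta$. For each finite $G$ with $B\leq G\leq A$, let $\Sigma_G$ be the set of congruences of $G$ that separate $a$ and $b$ and have a functionally complete quotient. Let $\theta_G$ be the congruence of $G$ generated by $(a,b)$, and put $\theta'_G=\bigwedge\Sigma_G$. Since $(a,b)\in\gamma_B\subseteq\gamma_G$, \eqref{eq:con} shows that $\Sigma_G$ is non-empty and that $\theta_G,\theta'_G$ is a factor pair.

Let $\zeta\in\Sigma_G$. Then $\zeta|_B\leq\eta$, so
$$|C|\leq|B/(\zeta|_B)|\leq|G/\zeta|\leq|C|.$$
Hence $B$ maps onto $G/\zeta$, and $G/\zeta\simeq C$. It follows that, for $G\leq G'$, every member of $\Sigma_{G'}$ restricts to a member of $\Sigma_G$. So $\theta'_G\subseteq\theta'_{G'}$, and clearly $\theta_G\subseteq\theta_{G'}$. The directed unions $\bigcup\theta_G$ and $\bigcup\theta'_G$ therefore form a factor pair of $A$. The first is non-zero, so the second is zero. In particular $\eta=\theta'_B=0$, as claimed.

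Each $G$ also has $C$ as a quotient, so the claim applied to $G$ gives $|G|=|C|=|B|$. Thus $A=B\simeq C$.
\end{proof}

If we ask that all indecomposable members be finite, the condition on the ring takes a familiar form.

\begin{corollary}
All indecomposable members of a finitely generated variety $\V$ are finite if and only if all finite members of $\V$ are split and $R(\V)$ has finite representation type.
\end{corollary}

\begin{proof}
A finite ring has finite representation type if and only if all its indecomposable modules are finite \cite{Aus,RT}. Apply Theorems~\ref{th:lf} and~\ref{th:fg}.
\end{proof}

\begin{corollary}\label{cor:taylor}
Let $A_0$ be finite, and suppose that $\V=\Var(A_0)$ omits type ${\bf 1}$. Then $\V$ is bounded if and only if it is congruence permutable, every subdirectly irreducible quotient of a subalgebra of $A_0$ is simple or abelian, and $R(\V)$ is bounded.
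\end{corollary}

\begin{proof}
If $\V$ is bounded, it is congruence modular by Corollary~\ref{cor:five} and part \eqref{tm} of Theorem~\ref{th:tct}, so Theorem~\ref{th:modular} applies. Conversely, under the stated conditions each finitely generated free algebra is a subdirect product of an affine algebra and finitely many functionally complete algebras. By permutability, a subdirect product of an algebra $G$ and a simple algebra is either isomorphic to $G$ or is the whole product. So these free algebras are split by Lemma~\ref{lem:independent}, and so are their quotients. Now apply Theorem~\ref{th:fg}.
\end{proof}

Our last example shows that the hypothesis on types in Corollary~\ref{cor:taylor} cannot be dropped even when $A_0$ is functionally complete. It also shows that the set-like members of a bounded variety need not split off as a varietal factor.

\begin{example}
Let $C=\{0,1,2\}$ carry all operations whose restriction to $\{0,1\}$ is a projection. One of them is the operation $d(u,x,y)$ that equals $x$ if $u=2$ and $y$ otherwise. The statement that each $d(u,-,-)$ is the operation associated with a factor pair is a set of identities true in $C$. So, for an indecomposable $A\in\Var(C)$ and $u\in A$, the operation $d(u,-,-)$ is a projection.

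Suppose that it is the second projection for all $u$. If $s=s'$ is an identity of the subalgebra $\{0,1\}$ in $x_1,\dots,x_n$, then $C$ satisfies
$$d(x_1,z,\dots d(x_n,z,s)\dots)=d(x_1,z,\dots d(x_n,z,s')\dots).$$
Hence $A$ satisfies $s=s'$, and all operations of $A$ are projections.

Suppose instead that $d(u,-,-)$ is the first projection for some $u$. If $s(2,\bar x)=s'(2,\bar x)$ holds in $C$, then so does $d(v,s(v,\bar x),z)=d(v,s'(v,\bar x),z)$. Hence the expansion $(A,u)$ satisfies all identities of $(C,2)$. The latter algebra is primal, so it is the only indecomposable member of its variety, and $A\simeq C$.

Thus $\Var(C)$ is bounded, and its indecomposable members are $C$ and the sets of prime size. The two-element set is a subalgebra of $C$, so $\Var(C)$ is not a varietal product of two non-trivial varieties.
\end{example}

\end{document}
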